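\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\IA}{\mathcal{IA}}
\newcommand{\MA}{\mathcal{MA}}
\newcommand{\NA}{\mathcal{NA}}
\newcommand{\SN}{\mathcal{SN}}
\newcommand{\Ior}{\mathbb{I}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cantor}{{}^{\omega}2}
\newcommand{\baire}{{}^{\omega}\omega}
\newcommand{\leqT}{\leq_{\mathrm{T}}}
\newcommand{\eqT}{\cong_{\mathrm{T}}}
\newcommand{\set}[2]{\{#1 : #2\}}
\newcommand{\seq}[2]{\langle #1 : #2\rangle}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\minadd}{minadd}
\DeclareMathOperator{\minnon}{minnon}
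\DeclareMathOperator{\supcov}{supcov}
\DeclareMathOperator{\supcof}{supcof}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{mainlemma}[equation]{Main Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\newtheorem{question}[equation]{Question}
\newtheorem{lettered}{Theorem}
\renewcommand{\thelettered}{\Alph{lettered}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\title[Directed schemes and additive ideals]{Directed schemes and additive ideals:\\ short proofs by translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the main results of Cardona, Mej\'ia and Rivera-Madrid on their directed scheme $\seq{\M_I}{I\in\Ior}$ for the meager-additive ideal. The ideal $\M_I$ consists of the sets whose sum with one fixed meager set is meager, and its restriction to a suitable closed set is a copy of the meager ideal $\M$. These two observations yield their characterizations of $\add(\M)$ and $\cof(\M)$, and show that every $\M_I$ is Tukey equivalent to $\M$.

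We also obtain their consistency results, $\cov(\NA)<\cc$ and $\cof(\MA)<\non(\SN)$, in the plain amoeba and Hechler iterations, using no combinatorial characterization of the additive sets.
\end{abstract}

\maketitle

\section{Introduction}

The ideals of strong measure zero, meager-additive and null-additive sets are all defined by a universal quantifier over reals, so it is natural to study them as intersections of simpler ideals. Yorioka~\cite{Yor} did so for strong measure zero. Cardona, Mej\'ia and Rivera-Madrid~\cite{CMR} turned his method into a general framework and applied it to the meager-additive sets. The purpose of this note is to simplify their proofs. We quote their results with the numbering of the arXiv version.

\begin{notation}
Ideals are proper and contain all finite sets. The cardinals $\add$, $\cov$, $\non$ and $\cof$ of an ideal, as well as $\bb$, $\dd$ and $\cc$, have their usual meaning.
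\begin{enumerate}[label=(\arabic*)]
\item $\M$, $\N$ and $\SN$ are the ideals of meager, null and strong measure zero subsets of $\cantor$. Addition in $\cantor$ is coordinatewise modulo $2$.
\item For a translation invariant ideal $\I$ on $\cantor$, the \emph{$\I$-additive} sets form the ideal
\[\IA:=\set{X\subseteq\cantor}{\forall A\in\I\ (X+A\in\I)}\subseteq\I.\]
\item $\Ior$ is the set of partitions $I=\seq{I_k}{k<\omega}$ of $\omega$ into non-empty finite intervals, listed in increasing order. We write $I\sqsubseteq J$ when all but finitely many $J_n$ contain some $I_k$.
\item Let $\I_s$ be an ideal on $X_s$ for $s\in D$. Then $\cof(\prod_s\I_s)$ is the cofinality of the product under coordinatewise inclusion, and $\cov(\prod_s\I_s)$ is the least number of \emph{boxes} $\prod_sA_s$, with $A_s\in\I_s$, that cover $\prod_sX_s$. The product of $\kappa$ copies of $\I$ is written $\I^\kappa$.
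\end{enumerate}
\end{notation}

\begin{definition}[\cite{CMR}]
A \emph{directed scheme} is a family $\vec\I=\seq{\I_s}{s\in S}$ of ideals on one set $X$, indexed by a directed preorder, with $\I_t\subseteq\I_s$ for $s\leq t$. Its intersection is denoted by $\I^*$. We write $\minadd(\vec\I):=\min_s\add(\I_s)$, and define $\minnon(\vec\I)$, $\supcov(\vec\I)$ and $\supcof(\vec\I)$ analogously.
\end{definition}

The general theorem on schemes is the following. As in \cite[Thm.~2.12]{CMR}, the products range over a cofinal set.

\begin{lettered}[{\cite[Thm.~A]{CMR}}]\label{A}
Let $\vec\I$ be a directed scheme indexed by $S$, and let $D\subseteq S$ be cofinal. Then:
\begin{enumerate}[label=\rm(\alph*)]
\item $\minadd(\vec\I)\leq\add(\I^*)$;
\item $\supcov(\vec\I)\leq\cov(\I^*)\leq\cov(\prod_{s\in D}\I_s)$;
\item $\non(\I^*)=\minnon(\vec\I)$;
\item $\cof(\I^*)\leq\cof(\prod_{s\in D}\I_s)\leq\cov\bigl(([\supcof(\vec\I)]^{<\minadd(\vec\I)})^{|D|}\bigr)$.
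\end{enumerate}
In particular, one can take $|D|=\cof(S)$.
\end{lettered}

The scheme for $\MA$ comes from the description of the meager-additive sets by Bartoszy\'nski and Judah~\cite{BJ} and Shelah~\cite{Sh}.

\begin{definition}[\cite{CMR}]
For $I,J\in\Ior$ and $y\in\cantor$, let
\[A^I_{J,y}:=\set{x\in\cantor}{\forall^\infty n\ \exists k\ (I_k\subseteq J_n\text{ and }x{\restriction}I_k=y{\restriction}I_k)}.\]
Let $\M_I$ consist of the subsets of the sets $A^I_{J,y}$, as $J$ and $y$ vary, and put $\vec\M:=\seq{\M_I}{I\in\Ior}$.
\end{definition}

The central ZFC result of~\cite{CMR} computes the additivity and the cofinality of these ideals. Its formula for $\add(\M)$ is a form of Pawlikowski's $\add(\M)=\min\{\bb,\non(\MA)\}$ \cite{Paw85}. A related description of $\add(\M)$ was recently given by Cie\'slak~\cite{Cie}.

\begin{lettered}[{\cite[Thm.~B]{CMR}}]\label{B}
For every $I\in\Ior$,
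\begin{align*}
\add(\M_I)=\add(\M)&=\min\{\bb,\minnon(\vec\M)\},\\
\cof(\M_I)=\cof(\M)&=\max\{\dd,\supcov(\vec\M)\}.
\end{align*}
\end{lettered}

The original proof attaches to each $I$ a preorder on $\Ior\times\cantor$, proves that it is $\sigma$-directed, and shows by a case analysis that it describes the inclusions $A^I_{J,y}\subseteq A^I_{J',y'}$. It then compares these preorders along a second ordering of $\Ior$, and closes a cycle of inequalities with suprema, products and sequential compositions of relational systems. We replace these steps by two equivalences,
\[X\in\M_I\iff X+B_I\in\M\qquad\text{and}\qquad X\in\M\iff e_I[X]\in\M_I,\]
where $B_I$ is a fixed meager set and $e_I$ repeats the $k$-th digit along $I_k$. They show that $\M_I$ is Tukey equivalent to $\M$, which also answers \cite[Question~3.10]{CMR} positively.

The other main results of~\cite{CMR} are consistency statements. The first of them solved a problem from~\cite{CMR0}.

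\begin{lettered}[{\cite[Thms.~D and~E]{CMR}}]\label{C}
Each of the following is consistent with ZFC:
\begin{enumerate}[label=\rm(\arabic*)]
\item $\cov(\NA)<\cc$;
\item $\cof(\MA)<\non(\SN)$, and hence $\cof(\MA)<\cc$.
\end{enumerate}
\end{lettered}

The original proof of (1) uses Shelah's characterization of $\NA$ \cite{Sh}, a refinement of it, and a product of localization systems. The sequel~\cite{CMR2} improves (1) to $\cof(\NA)<\cc$ by building a directed scheme from the same characterization. We only need to notice that, in an iteration of amoeba forcing, the reals of each intermediate model form a null-additive set. The cofinalities of $\NA$ and $\MA$ can also be bounded directly from the definition (Corollary~\ref{chain}). Thus neither (2) nor the consistency of $\cof(\NA)<\cc$ requires a scheme.

Section~\ref{s2} contains a lemma used throughout, and Theorem~\ref{A}. The original proof of that theorem is already short, and ours is the same argument without relational systems. The substantial simplifications concern Theorems~\ref{B} and~\ref{C}, which are proved in Sections~\ref{s3} and~\ref{s4}. We assume no result of \cite{CMR0,CMR,CMR2}, only Fact~\ref{classical} and the basic theory of ccc forcing. The comparison of $\M_I$ with measure in \cite[Thm.~C]{CMR} plays no role in these theorems and is not revisited.

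\section{Intersections of ideals}\label{s2}

For directed preorders $P$ and $Q$, we write $P\leqT Q$ if there are maps $\Psi_-\colon P\to Q$ and $\Psi_+\colon Q\to P$ such that $\Psi_-(p)\leq q$ implies $p\leq\Psi_+(q)$. Then $\Psi_-$ sends unbounded sets to unbounded sets, and $\Psi_+$ sends cofinal sets to cofinal sets. \emph{Tukey equivalence}, $P\eqT Q$, means $P\leqT Q\leqT P$. Ideals are ordered by inclusion.

\begin{mainlemma}\label{main}
Let $\I$ be an ideal on $X$. For $s\in D$, let $\J_s$ be an ideal on $Y_s$ and let $R_s\subseteq X\times Y_s$. Assume that, for all $A\subseteq X$,
\[A\in\I\iff\forall s\in D\ (R_s[A]\in\J_s).\]
Then $\I\leqT\prod_s\J_s$. Hence $\min_s\add(\J_s)\leq\add(\I)$ and $\cof(\I)\leq\cof(\prod_s\J_s)$.
\end{mainlemma}

\begin{proof}
Put $\Psi_-(A):=\seq{R_s[A]}{s\in D}$ and, for $\bar F\in\prod_s\J_s$,
\[\Psi_+(\bar F):=\set{x\in X}{\forall s\in D\ (R_s[\{x\}]\subseteq F_s)}.\]
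This is the largest set whose $R_s$-image lies in $F_s$ for every $s$. So it belongs to $\I$, and it contains $A$ whenever $\Psi_-(A)\leq\bar F$.
\end{proof}

The maps $A\mapsto R_s[A]$ that we use are images under functions and the maps $A\mapsto A+B$. The latter come from the relations $\set{(x,x+z)}{x\in\cantor,\ z\in B}$.

\begin{proof}[Proof of Theorem~\ref{A}]
Since $\I^*=\bigcap_{s\in D}\I_s$, Main Lemma~\ref{main} with identity maps gives (a) and the first inequality of (d). A set is outside $\I^*$ iff it is outside some $\I_s$, which gives (c) and the first inequality of (b). If some boxes $\prod_sA_s$ cover ${}^DX$, then they cover the constant sequences, so the corresponding sets $\bigcap_sA_s\in\I^*$ cover $X$. This completes (b).

For the rest of (d), let $\kappa:=\supcof(\vec\I)$ and list a base $\set{E_{s,\alpha}}{\alpha<\kappa}$ of each $\I_s$. A box $\prod_su_s\subseteq{}^D\kappa$ with all $|u_s|<\minadd(\vec\I)$ determines the member $\seq{\bigcup_{\alpha\in u_s}E_{s,\alpha}}{s\in D}$ of $\prod_s\I_s$. This member bounds $\seq{E_{s,f(s)}}{s\in D}$ for every $f$ in the box. So a cover of ${}^D\kappa$ by such boxes yields a cofinal family.
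\end{proof}

For a regular cardinal $\theta$, let $\dd_\theta$ be the cofinality of ${}^\theta\theta$ under the pointwise order.

\begin{corollary}\label{chain}
If a translation invariant ideal $\I$ on $\cantor$ has a cofinal $\subseteq$-increasing sequence $\seq{C_\alpha}{\alpha<\theta}$, then $\cof(\IA)\leq\dd_\theta$.
\end{corollary}

\begin{proof}
We have $X\in\IA$ iff $X+C_\alpha\in\I$ for all $\alpha<\theta$, so $\cof(\IA)\leq\cof(\I^\theta)$ by Main Lemma~\ref{main}. As $f$ ranges over a cofinal subset of ${}^\theta\theta$, the sequences $\seq{C_{f(\alpha)}}{\alpha<\theta}$ are cofinal in $\I^\theta$.
\end{proof}

\section{The scheme for the meager additive ideal}\label{s3}

In this section we prove Theorem~\ref{B}. For $I\in\Ior$, let
\[B_I:=\set{z\in\cantor}{z\text{ vanishes identically on only finitely many }I_k}.\]
This set is non-empty and meager, and $I\sqsubseteq J$ implies $B_I\subseteq B_J$. We use two textbook facts, both of which are also used in~\cite{CMR}.

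\begin{fact}\label{classical}\
\begin{enumerate}[label=\rm(\alph*)]
\item {\rm(Talagrand~\cite{Tal}; see \cite[Thm.~5.2]{Bl})} A subset of $\cantor$ is meager iff it is contained in $y+B_J$ for some $y\in\cantor$ and $J\in\Ior$.
\item {\rm(\cite[Thm.~2.10]{Bl} and its proof)} $\langle\Ior,\sqsubseteq\rangle\eqT\langle\baire,\leq^*\rangle$. So the least sizes of an unbounded and of a cofinal subset of $\Ior$ are $\bb$ and $\dd$, respectively.
\end{enumerate}
\end{fact}

The next lemma is the classical inclusion criterion for chopped reals \cite[Prop.~5.3]{Bl}. We include its proof.

\begin{lemma}\label{incl}
$x+B_I\subseteq y+B_J$ iff $x\in A^I_{J,y}$.
\end{lemma}

\begin{proof}
Both sides depend on $x$ and $y$ only through $x+y$, so assume $y=0$. Call $n$ \emph{good} if $x$ vanishes on some $I_k\subseteq J_n$.

Suppose that almost all $n$ are good, and let $z\in B_I$. For large $n$, the real $z$ does not vanish on the witnessing interval $I_k\subseteq J_n$, and $x+z$ equals $z$ there. Hence $x+z\in B_J$.

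Otherwise, take an infinite set $W$ of numbers that are not good, no two of them consecutive. Let $z$ equal $x$ on $\bigcup_{n\in W}J_n$ and $1$ elsewhere. Each $I_k$ either has a point outside this union or lies in a single $J_n$ with $n\in W$. In both cases $z$ does not vanish on $I_k$, so $z\in B_I$. But $x+z$ vanishes on $J_n$ for all $n\in W$, so $x+z\notin B_J$.
\end{proof}

In \cite[Thm.~3.13]{CMR}, this criterion serves to recover the equality $\MA=\bigcap_I\M_I$ of~\cite{BJ}. Our point is that, with $I$ kept fixed, it describes each individual ideal.

\begin{corollary}\label{sum}
$X\in\M_I$ iff $X+B_I\in\M$.
\end{corollary}

\begin{proof}
By Lemma~\ref{incl}, $X\subseteq A^I_{J,y}$ iff $X+B_I\subseteq y+B_J$. Apply Fact~\ref{classical}(a).
\end{proof}

The basic properties of $\vec\M$ can now be read off. Each $\M_I$ is a $\sigma$-ideal contained in $\M$. These ideals form a directed scheme because $B_I$ increases with $I$, and their intersection is $\MA$ by Fact~\ref{classical}(a). For the partition $I^1$ into singletons, $B_{I^1}$ is countable, so $\M_{I^1}=\M$.

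For $x\in\cantor$, let $e_I(x)\in\cantor$ take the constant value $x(k)$ on each $I_k$.

\begin{lemma}\label{copy}
$X\in\M$ iff $e_I[X]\in\M_I$.
\end{lemma}

\begin{proof}
If $X$ is meager, then $X\subseteq A^{I^1}_{J,y}$ for some $J$ and $y$. Hence $e_I[X]\subseteq A^I_{J',e_I(y)}$, where $J'_n:=\bigcup_{k\in J_n}I_k$.

Conversely, suppose that $e_I[X]\subseteq A^I_{J,y}$, and let $K_n:=\set{k}{I_k\subseteq J_n}$. Then
\[X\subseteq\bigcup_{m<\omega}\set{x\in\cantor}{\forall n\geq m\ \exists k\in K_n\ (x(k)=y(\min I_k))}.\]
The $K_n$ are finite and pairwise disjoint, so every finite sequence has an extension that violates the condition at some $n\geq m$. Thus each set in this union is nowhere dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Main Lemma~\ref{main}, applied to Corollary~\ref{sum} and to Lemma~\ref{copy}, gives
\begin{equation}\label{tukey}
\M_I\eqT\M.
\end{equation}
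Therefore, for every $I$,
\[\add(\M)=\add(\M_I)\leq\non(\M_I)\quad\text{and}\quad\cov(\M_I)\leq\cof(\M_I)=\cof(\M).\]
For each meager $F$, fix $y^F$ and $J^F$ with $F\subseteq y^F+B_{J^F}$. By Lemma~\ref{incl}, $B_I\subseteq F$ implies $I\sqsubseteq J^F$. So $\Ior\leqT\M$, and we get the familiar inequalities $\add(\M)\leq\bb$ and $\dd\leq\cof(\M)$.

Two inequalities remain; the first is Pawlikowski's~\cite{Paw85}. Let $\mathcal F\subseteq\M$ have size less than $\min\{\bb,\minnon(\vec\M)\}$. Choose $J$ above all $J^F$ with $F\in\mathcal F$. Then $Y:=\set{y^F}{F\in\mathcal F}$ is in $\M_J$, so $Y+B_J$ is a meager set containing $\bigcup\mathcal F$. Hence $\add(\M)\geq\min\{\bb,\minnon(\vec\M)\}$.

Dually, take a cofinal $D\subseteq\Ior$ of size $\dd$ and, for each $J\in D$, a cover $\mathcal C_J\subseteq\M_J$ of $\cantor$ of size $\cov(\M_J)$. The sets $Y+B_J$, for $J\in D$ and $Y\in\mathcal C_J$, are meager. Each meager $F$ is contained in one of them: choose $J\sqsupseteq J^F$ and then $Y\ni y^F$. Hence $\cof(\M)\leq\max\{\dd,\supcov(\vec\M)\}$.
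\end{proof}

As in~\cite{CMR}, Theorems~\ref{A} and~\ref{B} together give $\cof(\MA)\leq\cov\bigl(([\cof(\M)]^{<\add(\M)})^{\dd}\bigr)$.

\begin{remark}
In \cite[Thm.~3.17]{CMR}, Theorem~\ref{B} is also expressed with relational systems. In the notation of that paper, the statement is $\baire\times\mathbf R\leqT\M_I\leqT\M\leqT(\Ior;\mathbf R)$, where $\mathbf R=\bigvee_J\mathrm{Cv}_{\M_J}$ relates $(J,x)$ to $\bar Y\in\prod_J\M_J$ when $x\in Y_J$. The proof above gives this too. By \eqref{tukey} and Fact~\ref{classical}(b), it suffices to exhibit the following pairs of maps:
\begin{align*}
\Ior\times\mathbf R\leqT\M:&\quad (I,(J,x))\mapsto B_I\cup(x+B_J),\quad F\mapsto\bigl(J^F,\langle\set{x}{x+B_J\subseteq F}\rangle_{J}\bigr);\\
\M\leqT(\Ior;\mathbf R):&\quad F\mapsto\bigl(J^F,\ J\mapsto(J,y^F)\bigr),\quad (J,\bar Y)\mapsto Y_J+B_J.
\end{align*}
\end{remark}

\section{Consistency results}\label{s4}

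We prove Theorem~\ref{C} with the full range of parameters of \cite[Thms.~4.6 and~4.7]{CMR}. In the ground model, fix uncountable cardinals $\theta\leq\lambda$ with $\theta$ regular and $\lambda^{\aleph_0}=\lambda$, and let $\nu:=\dd_\theta$. Given an iteration, $V_\xi$ denotes the extension by its first $\xi$ steps. Borel sets are reinterpreted from their codes. Recall that being null, being meager and inclusion are absolute for them.

\begin{lemma}\label{tower}
Let $\I$ be $\M$ or $\N$, and consider a finite support iteration of ccc posets whose length $\pi$ has cofinality $\theta$. In $V_\pi$, let $C_\xi$ be the union of the Borel members of $\I$ coded in $V_\xi$, and assume that $C_\xi\in\I$ for all $\xi<\pi$. Then, in $V_\pi$,
\[\add(\I)=\cof(\I)=\cov(\IA)=\theta\quad\text{and}\quad\cof(\IA)\leq\nu.\]
\end{lemma}

\begin{proof}
Every real appears before stage $\pi$, so the increasing sequence $\seq{C_\xi}{\xi<\pi}$ is cofinal in $\I$. Hence $\add(\I)=\cof(\I)=\theta$.

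If a Borel set is coded in $V_\eta$, then so are its translates by reals of $V_\eta$. Thus
\[(\cantor\cap V_\xi)+C_\eta\subseteq C_\eta\qquad(\xi\leq\eta<\pi),\]
and so $\cantor\cap V_\xi\in\IA$. Cofinally many of these sets cover $\cantor$, whence $\cov(\IA)\leq\theta$. On the other hand, $\theta=\add(\I)\leq\cov(\I)\leq\cov(\IA)$.

Finally, by the ccc, every function from $\theta$ to $\theta$ is pointwise bounded by one in the ground model. So $\dd_\theta\leq\nu$ in $V_\pi$, and Corollary~\ref{chain} applies.
\end{proof}

From now on, $\pi$ is the ordinal product $\lambda\theta$. It has cofinality $\theta$, and all its non-empty final segments have size $\lambda$. Both iterations below use ccc posets of size continuum that add reals, so they force $\cc=\lambda$ by the usual counting of names.

\emph{Amoeba forcing}~\cite{MS} is the ccc poset of open subsets of $\cantor$ of measure less than $1/2$, where larger sets are stronger conditions.

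\begin{theorem}\label{amoeba}
The finite support iteration of amoeba forcing of length $\pi$ forces
\[\add(\N)=\cof(\N)=\cov(\NA)=\theta,\qquad\cof(\NA)\leq\nu,\qquad\cc=\lambda.\]
\end{theorem}

\begin{proof}
We recall why the hypothesis of Lemma~\ref{tower} holds. The generic open set $U$ added at stage $\xi$ has measure at most $1/2$ and, by density, contains $C_\xi$. Since $C_\xi$ is closed under finite changes, it lies in $\bigcap_q(q+U)$, where $q$ ranges over the eventually zero sequences. This intersection is null by the zero-one law.
\end{proof}

\emph{Hechler forcing} consists of the pairs $(s,g)\in{}^{<\omega}\omega\times\baire$, where $(t,h)\leq(s,g)$ iff $s\subseteq t$, $g\leq h$ and $g(i)\leq t(i)$ for $|s|\leq i<|t|$. We call $s$ the \emph{stem} and $g$ the \emph{side function}. This poset is ccc, its generic real is dominating, and that real taken modulo $2$ is Cohen.

To compute $\non(\SN)$, recall that $X\in\SN$ iff, for every $f\in\baire$, $X$ is contained in an \emph{$f$-set}, by which we mean a set $\bigcup_n[t_n]$ with $t_n\in{}^{f(n)}2$. The next lemma adapts an idea of Pawlikowski~\cite{Paw90} (see also \cite[Sec.~5]{CM}) to Hechler forcing, for which one $\Delta$-system suffices.

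\begin{lemma}\label{delta}
Let $f\in\baire$. A finite support iteration of Hechler forcing of length $\delta$ adds $f$-sets $U^f_\xi$ $(\xi<\delta)$ such that every $x\in\cantor$ of the extension belongs to $U^f_\xi$ for all but countably many $\xi$.
\end{lemma}

\begin{proof}
Fix maps $\sigma_n\colon\omega\to{}^{f(n)}2$ that take every value infinitely often. Let $d_\xi$ be the $\xi$-th Hechler real and $U^f_\xi:=\bigcup_n[\sigma_n(d_\xi(n))]$. The conditions whose stems are all actual sequences, rather than names, are dense: decide the stem at the last coordinate, and use induction below it.

Let $\dot x$ name a member of $\cantor$, and let $W$ be the set of $\xi$ for which some condition $p_\xi$ forces $\dot x\notin U^f_\xi$. It suffices to show that $W$ is countable, so suppose it is not. We may assume that $p_\xi$ has actual stems and has $\xi$ in its support. Shrink $W$ to an uncountable set on which the supports form a $\Delta$-system with root disjoint from $W$, the stems agree on the root, and the stem of $p_\xi$ at $\xi$ has a fixed length $n$.

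List ${}^{f(n)}2$ as $t_1,\dots,t_m$ and pick $\xi_1<\dots<\xi_m$ in $W$. Taking maxima of side functions on the root gives a common extension of the $p_{\xi_i}$ with the same stems. For $i=1,\dots,m$ in turn, strengthen this condition below $\xi_i$ to decide the $n$-th value of the side function at $\xi_i$. Then append to the stem at $\xi_i$ a larger number $a$ with $\sigma_n(a)=t_i$. That stem still has length $n$ when its turn comes, since the earlier steps change only smaller coordinates. The final condition forces $[t_i]\subseteq U^f_{\xi_i}$ for all $i$. So it forces $\dot x\notin\bigcup_i[t_i]=\cantor$, a contradiction.
\end{proof}

\begin{theorem}\label{hechler}
The finite support iteration of Hechler forcing of length $\pi$ forces
\begin{gather*}
\add(\M)=\cof(\M)=\cov(\MA)=\theta,\qquad\cof(\MA)\leq\nu,\\
\cov(\N)=\aleph_1,\qquad\non(\SN)=\non(\N)=\cc=\lambda.
\end{gather*}
\end{theorem}

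\begin{proof}
The first line follows from Lemma~\ref{tower} once we know that each $C_\xi$ is meager. This is Truss's argument~\cite{Tr}. Let $c\in\cantor\cap V_{\xi+1}$ be Cohen over $V_\xi$, let $d$ be dominating over $V_{\xi+1}$, and choose $J\in\Ior$ with $\min J_{n+1}\geq d(\min J_n)$ for all $n$. Given $x\in\cantor$ and $I\in\Ior$ in $V_\xi$, the real $c$ agrees with $x$ on infinitely many $I_k$. So there is $g\in\baire\cap V_{\xi+1}$ such that every interval $[m,g(m))$ contains such an $I_k$. Since $g\leq^*d$, we get $x\in A^I_{J,c}$, that is, $x+B_I\subseteq c+B_J$. By Fact~\ref{classical}(a) in $V_\xi$, it follows that $C_\xi\subseteq c+B_J$.

Next, in $V_\pi$, let $X\subseteq\cantor$ have size less than $\lambda$ and let $f\in\baire$. Choose $\eta<\pi$ with $f\in V_\eta$. Over $V_\eta$, the rest of the iteration is again a finite support iteration of Hechler forcing, with $\lambda$ many stages. By Lemma~\ref{delta}, at most $|X|\cdot\aleph_0<\lambda$ of its indices $\xi$ satisfy $X\not\subseteq U^f_\xi$. Hence $X\in\SN$, and $\lambda\leq\non(\SN)\leq\non(\N)\leq\cc=\lambda$.

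Lastly, apply Lemma~\ref{delta} over the ground model to the functions $f_k(n):=n+k$. The sets $\bigcap_kU^{f_k}_\xi$ $(\xi<\omega_1)$ are null, and each real is outside them for only countably many $\xi$. So $\cov(\N)=\aleph_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Start from GCH and take $\theta=\aleph_1$ and $\lambda=\aleph_3$, so that $\nu=\aleph_2$. Theorem~\ref{amoeba} gives $\cov(\NA)\leq\cof(\NA)<\cc$, and Theorem~\ref{hechler} gives $\cof(\MA)<\non(\SN)$.
\end{proof}

The covering numbers of $\NA$ and $\MA$ are only bounded in the models of~\cite{CMR}, whereas Lemma~\ref{tower} determines them in ours. For instance, $\theta=\aleph_1$ and $\lambda=\aleph_2$ give $\cov(\NA)=\aleph_1<\cc=\aleph_2$, which the bound $\cov(\NA)\leq\dd_\theta$ cannot yield because $\dd_\theta>\theta$. For the cofinalities our argument gives only upper bounds. The consistency of their being larger than $\cc$ is announced in~\cite{CMR2}, and the methods behind it may bear on the following.

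\begin{question}
Is $\cof(\NA)=\nu$ in the model of Theorem~\ref{amoeba}? Is $\cof(\MA)=\nu$ in the model of Theorem~\ref{hechler}?
\end{question}

\end{document}
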